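\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\hC}{\widehat{C}}
\newcommand\op{\mathrel{\triangleleft}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Abelian quandles with torsion-free homology]{Abelian quandles and \\ quandles with torsion-free homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed and Mortier classified the finite quandles with abelian structure group, and deduced that their second homology has no torsion. We extend this to all degrees. The parameter group which they attach to a finite abelian quandle with $r$ orbits is the first term of a sequence of finite groups $G'_2,\ldots,G'_r$. We show that the rack homology is torsion-free in every degree if and only if all these groups vanish, and turn this into an explicit coprimality condition. It is enough to test the degree~$r$, and no smaller degree suffices in general. When the condition fails, we determine which primes occur in the torsion, and prove that the torsion outgrows the rank exponentially. As an application, almost all finite quandles have abelian structure group and torsion-free homology.
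\end{abstract}

\maketitle

\section{Introduction}

A \emph{quandle} is a set $X$ with a binary operation $\op$ for which $a \op a=a$ for all $a$, and every translation $-\op b$ is an automorphism of $(X,\op)$. Its \emph{orbits} are those of the group generated by the translations; we denote them by $O_1,\ldots,O_r$. A quandle is \emph{abelian} if its translations commute:
\[(a\op b)\op c=(a\op c)\op b.\]
We study two classical invariants. The \emph{structure group} has generators $g_a$, $a\in X$, and relations $g_ag_b=g_bg_{a\op b}$. The \emph{(rack) homology} $H_\bullet(X)$ is computed by the complex $C_n(X)=\ZZ X^n$ with differential
\begin{align*}
\partial(a_1,\ldots,a_n)=\sum_{i=2}^n(-1)^{i-1}\big[&(a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_n)\\
&-(a_1\op a_i,\ldots,a_{i-1}\op a_i,a_{i+1},\ldots,a_n)\big].
\end{align*}
For finite $X$, the group $H_n(X)$ has rank $r^n$ \cite{EG}, so only its torsion is in question.

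Bardakov and Nasybullov \cite{BN} described the finite quandles with structure group~$\ZZ^2$. Lebed and Mortier \cite{LM} treated any number of orbits. To a finite abelian quandle they attached a finite abelian group $G'$, its \emph{parameter group}, and proved the following.
\begin{enumerate}
\item A finite quandle has abelian structure group if and only if it is abelian and $G'=0$. This is a coprimality condition on the minors of an explicit matrix \cite[Theorem 4.2]{LM}.
\item For a finite abelian quandle, the torsion of $H_2$ is a sum of $r$ quotients of $G'$. So $H_2$ is torsion-free when the structure group is abelian. The converse fails \cite[Theorem 7.1, Corollary 7.3, Proposition 8.7]{LM}.
\end{enumerate}
They also asked how the homology in higher degrees depends on the parameters of the quandle \cite[Question 1.2]{LM}.

Darn\'e \cite{Da} has since extended their classification results to finitely generated quandles. For higher homology, Mukherjee and Przytycki \cite{MP} give computer data and conjectures on some abelian quandles. Computations in all degrees are available for several families of one-orbit quandles \cite{Cl,No}, but an abelian quandle with one orbit is a point.

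In this paper we obtain the analogue of (1) and (2) in all degrees. We define \emph{higher parameter groups} $G'_2=G',G'_3,\ldots,G'_r$. Further, for a non-empty $S\subseteq\{1,\ldots,r\}$, consider the translations by the elements of the orbits $O_j$ with $j\notin S$. They cut each $O_i$, $i\in S$, into a certain number of smaller orbits. Let $d_S$ be the greatest common divisor of these numbers. Our main result (Theorem~\ref{T:Main}) is that, for a finite abelian quandle,
\begin{align*}
\text{all $H_n(X)$ are torsion-free}&\iff H_r(X)\text{ is torsion-free}\\
&\iff G'_2=\cdots=G'_r=0\\
&\iff d_S=1\text{ for all }S.
\end{align*}
In particular, the converse which fails in (2) becomes true when $H_2$ is replaced with~$H_r$: a finite abelian quandle with torsion-free $H_r$ has abelian structure group.

The proof has two halves, and each gives more precise information. First, if $G'_2,\ldots,G'_{k-1}$ vanish, then there is no torsion below degree $k$, and the torsion of $H_k$ is a sum of $r$ explicit quotients of $G'_k$ (Theorem~\ref{T:First}). For $k=2$ this is (2), with the quotients identified. Second, a prime occurs in the torsion exactly when it divides some $d_S$. It then occurs in every degree $n\geq\#S$, and the number of corresponding cyclic summands grows at an exponential rate strictly larger than $r$ (Theorem~\ref{T:Primes}). The first torsion can sit in any degree from $2$ to $r$. For instance, there is a $6$-element quandle with structure group $\ZZ^3$ and torsion in $H_3$ (Section~\ref{S:Ex}).

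Lebed and Mortier exhibited infinite families of quandles with abelian structure group. Combining our criterion with a recent enumeration result of Saki and Faghihi \cite{SF}, we show that this is in fact the typical behaviour: almost all finite quandles have abelian structure group and torsion-free homology in every degree (Theorem~\ref{T:Generic}).

We do not compute the torsion in all degrees when it is present. Nor were we able to remove abelianity from the equivalences above, which leaves the following problem.

\begin{question}
Is every finite quandle with torsion-free homology in all degrees abelian?
\end{question}

\section{Higher parameter groups}\label{S:Par}

In Sections \ref{S:Par}--\ref{S:Primes}, $X$ is a finite abelian quandle with orbits $O_1,\ldots,O_r$. Put
\[V=\ZZ e_1\oplus\cdots\oplus\ZZ e_r,\]
and write $e_a:=e_i$ for $a\in O_i$. The translation $-\op b$ depends only on the orbit of $b$ \cite[Theorem 2.3]{LM}. Thus $V$ acts on $X$ by automorphisms, via $a\cdot e_b=a\op b$. All elements of $O_i$ have the same stabiliser $L_i$. It has finite index in $V$ and contains~$e_i$. Choosing a point in each orbit, we identify
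\[X=V/L_1\sqcup\cdots\sqcup V/L_r,\qquad a\op b=a+e_b.\]
Conversely, any finite index subgroups $L_i\ni e_i$ define an abelian quandle in this way. This is the point of view of \cite{Da}; see also \cite{JPSZ}. In the notation of \cite{LM}, $V/L_i$ is the group $G(M^{(i)})$, and the class of $e_j$ is its generator $x^{(i)}_{j-i}$.

For a subgroup $L\subseteq V$, we regard the exterior power $\Lambda^kL$ as a subgroup of $\Lambda^kV$.

\begin{defn}
For $k\geq1$, the \emph{$k$th parameter group} of $X$ is
\[G'_k:=\Lambda^kV\Big/\sum_{i=1}^r e_i\wedge\Lambda^{k-1}L_i.\]
Its quotient by the image of $\Lambda^kL_i$ is denoted by $T_{k,i}$.
\end{defn}

These groups are finite, and they vanish for $k=1$ and for $k>r$. The parameter group of \cite[Definition 3.1]{LM} is the quotient of $\bigoplus_i e_i\otimes(V/L_i)$ by the elements $e_i\otimes e_j+e_j\otimes e_i$. Since $e_i\in L_i$, it coincides with $G'_2$.

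\begin{defn}
For a non-empty $S\subseteq\{1,\ldots,r\}$, let $V^S$ be the span of the $e_j$ with $j\notin S$, and put
\[d_S:=\gcd_{i\in S}\,[V:L_i+V^S].\]
\end{defn}

For example, $d_{\{i\}}=1$, and $d_{\{1,\ldots,r\}}=\gcd(\#O_1,\ldots,\#O_r)$.

The vanishing of a single $G'_k$ is a condition on the minors of a large matrix. The vanishing of all of them is much easier to describe:

\begin{pro}\label{P:Arith}
For a prime $p$, the following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $p$ divides none of the $d_S$;
\item the orbits can be renumbered so that, for every $k$, the index of the subgroup $L_k+\ZZ e_1+\cdots+\ZZ e_{k-1}$ in $V$ is prime to $p$;
\item $p$ divides none of the orders $\#G'_k$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) $\Rightarrow$ (b). Choose the orbits one at a time. If $S$ is the set of indices not yet chosen, take next an $i\in S$ such that $[V:L_i+V^S]$ is prime to $p$.

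(b) $\Rightarrow$ (c). Localise all groups at $p$. Then $V$ is spanned by $L_k$ and $e_1,\ldots,e_{k-1}$, so
\[e_k\wedge\Lambda V\subseteq e_k\wedge\Lambda L_k+\sum_{l<k}e_l\wedge\Lambda V.\]
By induction on $k$, the sum $\sum_ie_i\wedge\Lambda L_i$ contains every $e_k\wedge\Lambda V$. Hence it contains all elements of positive degree.

(c) $\Rightarrow$ (a). Put $s=\#S$, and consider the surjection $\Lambda^sV\to\Lambda^s(V/V^S)\cong\ZZ$. It kills $e_i\wedge\Lambda^{s-1}L_i$ for $i\notin S$. For $i\in S$, this subgroup lies in $\Lambda^sL_i$, whose image is $[V:L_i+V^S]\ZZ$. So $G'_s$ surjects onto $\ZZ/d_S$.
\end{proof}

\section{Homology and coverings}\label{S:Cov}

We will compare the homology of $X$ with that of some coverings of its rack space. The constructions of this section are standard, and we recall them in algebraic form. The coverings and the degree shift come from \cite{FRS}, repeating an entry is the usual degeneracy (cf.\ \cite{LN}), and the product is due to Clauwens \cite{Cl}.

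Put $\hC_n=\ZZ(V\times X^n)$ for $n\geq0$, with
\begin{align*}
\partial(v;a_1,\ldots,a_n)=\sum_{i=1}^n(-1)^{i-1}\big[&(v;a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_n)\\
&-(v+e_{a_i};a_1\op a_i,\ldots,a_{i-1}\op a_i,a_{i+1},\ldots,a_n)\big].
\end{align*}
An element $w\in V$ acts on $\hC$ by the operator $t^w$, which adds $w$ to the label $v$. This makes $\hC$ a complex of finitely generated free $\ZZ[V]$-modules. For a subgroup $L\subseteq V$, let $C[L]$ be the complex obtained by reading the labels in $V/L$, and let $H_n[L]$ be its homology. Thus $C[V]=C(X)$. Forgetting the label gives a projection $C[L]\to C(X)$.

In positive degrees, $C(X)$ is the direct sum of the subcomplexes $C^{(i)}$ spanned by the tuples with first entry in $O_i$.

\begin{pro}\label{P:Cov}
\
\begin{enumerate}[label=(\alph*)]
\item Up to the sign of the differential, $C^{(i)}_{\bullet+1}\cong C_\bullet[L_i]$. Hence
\[H_{n+1}(X)\cong\bigoplus_{i=1}^rH_n[L_i]\qquad\text{for }n\geq0.\]
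\item The inclusion $C^{(i)}\to C(X)$ factors through the projection $C[L_i]\to C(X)$. Hence $H_n(X)$ is isomorphic to a direct summand of $H_{n+1}(X)$ for $n\geq1$.
\item The group $V$ acts trivially on $D_n:=H_n(\hC)$, and $D_0=\ZZ$. Every element of $D_n$ is the image of $1\in D_0$ under a $\ZZ[V]$-linear chain map $\hC_\bullet\to\hC_{\bullet+n}$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Send $(a_0,a_1,\ldots,a_n)$ to $(a_0;a_1,\ldots,a_n)$, using $O_i=V/L_i$.

(b) Send $(a_1,\ldots,a_n)$ to $(a_1;a_1,\ldots,a_n)$. This is a chain map, because $a_1\op a_1=a_1$ makes the first term of the differential vanish. So $\bigoplus_iH_n[L_i]\to H_n(X)$ is split surjective for $n\geq1$, and we conclude by (a).

(c) The product
\[(v;a_1,\ldots,a_m)(w;b_1,\ldots,b_n)=(v+w;a_1\cdot w,\ldots,a_m\cdot w,b_1,\ldots,b_n)\]
satisfies $\partial(xy)=(\partial x)y+(-1)^mx(\partial y)$ for $x\in\hC_m$, as one sees term by term. Let $c$ be a cycle. Then $x\mapsto xc$ is a $\ZZ[V]$-linear chain map sending $(0;)$ to $c$. Moreover, $\partial((0;a)c)=c-t^{e_a}c$, so $V$ acts trivially on homology. Finally, $D_0$ is the quotient of $\ZZ[V]$ by the ideal generated by the $1-t^{e_i}$.
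\end{proof}

Let $L$ have finite index in $V$. The group homology of $L$ is naturally $\Lambda L$. By (c), the Cartan--Leray spectral sequence \cite[V.6, VII.5 and VII.7]{Br} therefore reads
\begin{equation}\label{E:SS}
E^2_{a,b}(L)=\Lambda^aL\otimes D_b\ \Longrightarrow\ H_{a+b}[L].
\end{equation}
It is natural in $L$. Let $J_a(L):=E^\infty_{a,0}(L)\subseteq\Lambda^aL$ be the group of permanent cycles in the bottom row.

\begin{pro}\label{P:Edge}
\
\begin{enumerate}[label=(\alph*)]
\item If $J_a(L)=\Lambda^aL$, then all differentials leaving column $a$ of \eqref{E:SS} vanish.
\item One has $J_{n+1}(V)=\sum_ie_i\wedge J_n(L_i)$.
\end{enumerate}
Both statements remain valid after localising at a prime.
\end{pro}

\begin{proof}
(a) The chain maps of Proposition~\ref{P:Cov}(c) induce maps of spectral sequences. They send $x\otimes1$ to $\pm x\otimes c$, where $c\in D_b$ is arbitrary. So column $a$ is generated by permanent cycles.

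(b) Let $K=\ZZ[V]\otimes\Lambda V$ be the Koszul resolution of $\ZZ$. Its differential is the derivation given by $e_i\mapsto1-t^{e_i}$. The assignment
\[(v;a_1,\ldots,a_n)\mapsto t^v\otimes e_{a_1}\wedge\cdots\wedge e_{a_n}\]
is a $\ZZ[V]$-linear chain map $\hC\to K$ inducing the identity on $H_0$. It therefore induces the edge map $H_n[L]\to\Lambda^nL$ of \eqref{E:SS}. In other words, $J_n(L)\subseteq\Lambda^nV$ is the image of the $n$-cycles of $C[L]$ under
\[\alpha(v;a_1,\ldots,a_n)=e_{a_1}\wedge\cdots\wedge e_{a_n}.\]
If a cycle $z$ of $C^{(i)}$ corresponds to the cycle $z'$ of $C[L_i]$ under Proposition~\ref{P:Cov}(a), then $\alpha(z)=e_i\wedge\alpha(z')$. The formula follows.

The same arguments apply to the localised complexes.
\end{proof}

\section{Higher parameter groups vs homology}\label{S:First}

Each vanishing parameter group keeps the torsion away for one more degree:

\begin{thm}\label{T:First}
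Let $X$ be a finite abelian quandle, $p$ a prime, and $k\geq2$. Assume that $p\nmid\#G'_n$ for all $n<k$. Then $H_n(X)$ has no $p$-torsion for $n<k$, and the groups
\[\Tors H_k(X)\qquad\text{and}\qquad\bigoplus_{i=1}^rT_{k,i}\]
have isomorphic $p$-primary parts.
\end{thm}

For $k=2$ the assumption is empty. For $k=3$ it holds at all primes exactly when the structure group is abelian. We get

\begin{cor}\label{C:Low}
For every finite abelian quandle, $H_2(X)\cong\ZZ^{r^2}\oplus\bigoplus_iT_{2,i}$. For every finite quandle with abelian structure group, $H_3(X)\cong\ZZ^{r^3}\oplus\bigoplus_iT_{3,i}$.
\end{cor}

The first formula makes \cite[Theorem 7.1]{LM} explicit. It can also be derived from Eisermann's description of $H_2$ in terms of stabilisers \cite{Ei}.

\begin{proof}[Proof of Theorem \ref{T:First}]
All groups in this proof are localised at $p$, and $L$ runs over the finite index subgroups of $V$. Consider the statement
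\begin{enumerate}
\item[$(*_k)$] $D_b$ is torsion-free for $b\leq k-2$, and $J_a(L)=\Lambda^aL$ for $a\leq k-1$ and all $L$.
\end{enumerate}
It holds for $k=2$, since no differential leaves columns $0$ and $1$. We will show that $(*_k)$ implies the conclusion of the theorem, and that together with $G'_k=0$ it implies $(*_{k+1})$. This suffices.

Assume $(*_k)$. By Proposition~\ref{P:Edge}(a), the differentials leaving columns $a\leq k-1$ vanish. In total degrees at most $k-2$, we thus have $E^\infty=E^2$, and these terms are torsion-free. So $H_n[L]$ is torsion-free for $n\leq k-2$. By Proposition~\ref{P:Cov}(a),
\begin{equation}\label{E:Below}
H_n(X)\text{ is torsion-free for }n\leq k-1.
\end{equation}
Further, Proposition~\ref{P:Edge}(b) gives
\begin{equation}\label{E:Coker}
\Lambda^kV/J_k(V)=G'_k.
\end{equation}

Only the differentials leaving the position $(k,0)$ can affect total degree $k-1$. For $2\leq m\leq k-1$, the one on page $m$ takes values in the torsion-free group $\Lambda^{k-m}L\otimes D_{m-1}$. When $L=V$, it vanishes on the finite index subgroup $J_k(V)$, and is therefore zero. It is then zero for every $L$ by naturality, because the map
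\[\Lambda^{k-m}L\otimes D_{m-1}\to\Lambda^{k-m}V\otimes D_{m-1}\]
is injective. There remains the differential on page $k$. For $L=V$ it is a map
\[\tau\colon\Lambda^kV\to D_{k-1}\]
with kernel $J_k(V)$, and for general $L$ it is the restriction of $\tau$ to $\Lambda^kL$. We obtain exact sequences
\begin{equation}\label{E:SES}
0\to D_{k-1}/\tau(\Lambda^kL)\to H_{k-1}[L]\to F_L\to0,
\end{equation}
where $F_L$ is torsion-free.

By \eqref{E:Coker}, the image of $\tau$ is isomorphic to the finite group $G'_k$. By \eqref{E:Below} and \eqref{E:SES} for $L=V$, the cokernel of $\tau$ is torsion-free. So $\tau$ identifies $G'_k$ with $\Tors D_{k-1}$. Now \eqref{E:SES} for $L=L_i$ yields $\Tors H_{k-1}[L_i]\cong T_{k,i}$, and Proposition~\ref{P:Cov}(a) gives the torsion of $H_k(X)$.

Finally, if $G'_k=0$, then $D_{k-1}$ is torsion-free and $\tau=0$. Thus $J_k(L)=\Lambda^kL$ for all $L$, and $(*_{k+1})$ holds.
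\end{proof}

\section{Primes occurring in the torsion}\label{S:Primes}

The groups $T_{k,i}$ may all vanish while $G'_k$ does not; this already happens for $k=2$ \cite[Proposition 8.7]{LM}. Producing torsion in general therefore requires a different argument.

\begin{thm}\label{T:Primes}
Let $X$ be a finite abelian quandle with $r$ orbits, and $p$ a prime. Let $t_n$ be the number of cyclic summands in the $p$-primary torsion of $H_n(X)$.
\begin{enumerate}
\item If $p$ divides none of the $d_S$, then $t_n=0$ for all $n$.
\item If $p$ divides $d_S$, and $s=\#S$, then $t_n>0$ for all $n\geq s$. Moreover,
\[\liminf_{n\to\infty}t_n^{1/n}\ \geq\ (r^{s+2}+s)^{1/(s+2)}\ >\ r.\]
\end{enumerate}
\end{thm}

In this section, cohomology has coefficients in $\FF=\ZZ/p$. Put
\[b_n(L)=\dim H^n[L],\qquad b_n=b_n(V)=\dim H^n(X).\]
The projection $C[L]\to C(X)$ induces a \emph{restriction} map $H^n(X)\to H^n[L]$.

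For $\mu\in V^*:=\Hom(V,\FF)$ and an $n$-cochain $f$ on $X$, put
\begin{equation}\label{E:Cup}
(\mu f)(a_1,\ldots,a_{n+1})=\sum_{i=1}^{n+1}(-1)^{i-1}\mu(e_{a_i})\,f(a_1\op a_i,\ldots,a_{i-1}\op a_i,a_{i+1},\ldots,a_{n+1}).
\end{equation}
This is the cup product with the $1$-cocycle $a\mapsto\mu(e_a)$. The pairwise cancellations which prove $\partial^2=0$ also give $\mu(\mu f)=0$ and $\partial^*(\mu f)=-\mu(\partial^*f)$. So $H^\bullet(X)$ is a graded module over $\Lambda V^*$.

We need one more description of this action. Let $v\in V$ act on $\FF[\epsilon]/(\epsilon^2)$ as multiplication by $1+\mu(v)\epsilon$. The coboundary of $\Hom_{\ZZ[V]}(\hC,\FF[\epsilon]/(\epsilon^2))$ is then $\partial^*-\epsilon\mu$. Hence, up to sign, $\mu$ acts on $H^\bullet(X)$ as the connecting map of
\begin{equation}\label{E:Dual}
0\to\FF\to\FF[\epsilon]/(\epsilon^2)\to\FF\to0.
\end{equation}

The next proposition uses the classical technique of infinite cyclic coverings \cite{Mi}.

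\begin{pro}\label{P:Betti}
Let $L'\subseteq L$ be finite index subgroups of $V$.
\begin{enumerate}[label=(\alph*)]
\item One has $b_n(L')\geq b_n(L)$.
\item Let $\mu\in V^*$ be non-zero and vanish on $L$. The restriction $H^n(X)\to H^n[L]$ kills $\mu H^{n-1}(X)$, and maps $\{h\in H^n(X)\mid\mu h=0\}$ onto a subspace of dimension at most $b_n(L)-b_n$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) We may assume that $[L:L']$ is prime. If it differs from $p$, then averaging over the lifts of a label gives a section of $C[L']\otimes\FF\to C[L]\otimes\FF$, and we are done.

Otherwise write $L=L_0\oplus\ZZ w$ and $L'=L_0\oplus p\ZZ w$. The complex $C[L_0]\otimes\FF$ consists of finitely generated free $\FF[t^{\pm1}]$-modules, where $t=t^w$. Localise it at the ideal generated by $u=t-1$. We get a complex $B$ over a discrete valuation ring $A$ with uniformiser $u$. Since $t^p-1=u^p$, we have
\[C[L]\otimes\FF=B/uB,\qquad C[L']\otimes\FF=B/u^pB.\]
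By the Smith normal form, $B$ is a direct sum of complexes $A\xrightarrow{u^m}A$, which we call \emph{blocks of type $m$}, and of copies of $A$ placed in a single degree, which we call \emph{blocks of type $\infty$}. A block of type $m$ meeting degree $n$ contributes $\min(m,1)$ to $b_n(L)$, and $\min(m,p)$ to $b_n(L')$. Therefore
\begin{equation}\label{E:Blocks}
b_n(L')-b_n(L)\geq\#\{\text{blocks of type $\geq2$ meeting degree $n$}\}\geq0.
\end{equation}

(b) The restriction factors through $H^n[\ker\mu]$, and $b_n(\ker\mu)\leq b_n(L)$ by (a). So it suffices to treat $L=\ker\mu$. Apply the block decomposition to the pair $\ker\mu\subset V$. The middle term of \eqref{E:Dual} is isomorphic to $A/u^2$, so both the action of $\mu$ and the restriction respect the decomposition.

Blocks of type $0$ contribute nothing, and $\mu$ acts by zero on blocks of type $\geq2$. A block of type $1$ contributes two classes to $H^\bullet(X)$, and $\mu$ sends the lower one to a non-zero multiple of the upper one. The upper class restricts to zero: dually, the kernel of $u$ on $A/u^p$ is spanned by $u^{p-1}$, which vanishes in $A/u$. This proves the first assertion. It also shows that only the blocks of type $\geq2$ contribute to the restriction of the classes killed by $\mu$. We conclude by \eqref{E:Blocks}.
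\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Primes}]
Part (1) follows from Proposition~\ref{P:Arith} and Theorem~\ref{T:First}.

Let us prove (2). Note that $s\geq2$. By Propositions~\ref{P:Cov}(a) and~\ref{P:Betti}(a), the number
\[x_n:=b_{n+1}-rb_n=\sum_{i=1}^r\big(b_n(L_i)-b_n\big)\]
is a sum of non-negative terms. Since $b_0=1$, we have $b_n\geq r^n$. By universal coefficients and Proposition~\ref{P:Cov}(b),
\begin{equation}\label{E:UCT}
b_n=r^n+t_n+t_{n-1}\leq r^n+2t_n\qquad\text{for }n\geq1.
\end{equation}
We thus need lower bounds on the $x_n$.

Let $W\subseteq V^*$ be the $s$-dimensional space of forms vanishing on $V^S$. As $p$ divides~$d_S$, for each $i\in S$ there is a non-zero $\mu_i\in W$ vanishing on $L_i$. Put
\[N=\bigoplus_{i\in S}H^\bullet(C^{(i)})\subseteq H^\bullet(X).\]
This is a $\Lambda W$-submodule. Indeed, take $\mu\in W$, a cochain $f$ supported on $\bigoplus_{i\in S}C^{(i)}$, and $a_1\in O_j$ with $j\notin S$. The first term of \eqref{E:Cup} vanishes since $\mu(e_j)=0$, and the others evaluate $f$ on tuples starting in $O_j$. By Proposition~\ref{P:Cov}(b),
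\begin{equation}\label{E:Inj}
\text{the restriction }N\to\bigoplus_{i\in S}H^\bullet[L_i]\text{ is injective.}
\end{equation}
Consider the socle $Z=\{h\in N\mid Wh=0\}$. It is killed by every $\mu_i$, so \eqref{E:Inj} and Proposition~\ref{P:Betti}(b) give
\begin{equation}\label{E:Socle}
\dim Z^n\leq\sum_{i\in S}\big(b_n(L_i)-b_n\big)\leq x_n.
\end{equation}

Now look at the classes $\omega\cdot1$, where $1\in H^0(X)$, $\omega\in\Lambda^nW$ and $n\geq1$. They belong to $N$. For $n=1$ and $\omega\neq0$ they are non-zero, there being no coboundaries in degree~$1$. For $n=s$ they are zero. To see this, note that an element of $\Lambda^sW$ is a multiple of every $\mu_i$, and apply Proposition~\ref{P:Betti}(b) and \eqref{E:Inj}. So a non-zero class $\omega\cdot1$ of maximal degree lies in $Z^n$ for some $n\leq s-1$. By \eqref{E:Socle}, $x_n>0$. Hence $b_m>r^m$ for all $m\geq s$, and $t_m>0$ by \eqref{E:UCT}.

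It remains to estimate the growth. Choose a graded linear projection $\rho\colon N\to Z$. The map
\[N^n\to\bigoplus_{j=0}^s\Hom(\Lambda^jW,Z^{n+j}),\qquad h\mapsto\big(\omega\mapsto\rho(\omega h)\big),\]
is injective, since a non-zero $\omega h$ of maximal degree lies in $Z$. For $n\geq1$ we also have $\dim N^n=\sum_{i\in S}b_{n-1}(L_i)\geq sb_{n-1}$. Using \eqref{E:Socle} and $\binom sj\leq r^{s-j}$, we get
\[sb_{n-1}\leq\sum_{j=0}^sr^{s-j}x_{n+j}=b_{n+s+1}-r^{s+1}b_n\leq b_{n+s+1}-r^{s+2}b_{n-1}.\]
Thus $b_{m+s+2}\geq(r^{s+2}+s)b_m$ for all $m\geq0$, and \eqref{E:UCT} finishes the proof.
\end{proof}

\section{Quandles with torsion-free homology}\label{S:Main}

We can now state the classification.

\begin{thm}\label{T:Main}
For a finite quandle $X$ with $r$ orbits, the following conditions are equivalent:
\begin{enumerate}
\item the structure group of $X$ is abelian, and $H_n(X)\cong\ZZ^{r^n}$ for all $n$;
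\item $X$ is abelian, and $H_n(X)$ is torsion-free for all $n$;
\item $X$ is abelian, and $H_r(X)$ is torsion-free;
\item $X$ is abelian, and $d_S=1$ for every non-empty $S\subseteq\{1,\ldots,r\}$;
\item $X$ is abelian, and its parameter groups $G'_2,\ldots,G'_r$ are trivial.
\end{enumerate}
\end{thm}

Proposition~\ref{P:Arith}(b) shows how to construct these quandles. Suppose for instance that all orbit sizes are powers of one prime. The conditions then say that, for a suitable numbering, $O_1$ is a point, and the translations by the elements of $O_1\cup\cdots\cup O_{k-1}$ act transitively on $O_k$ for every $k\geq2$. In general the numbering may depend on the prime.

\begin{proof}
We use \cite[Theorem 4.2]{LM}: a finite quandle has abelian structure group if and only if it is abelian and $G'_2=0$. This gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is obvious. The implication (3) $\Rightarrow$ (4) follows from Theorem~\ref{T:Primes}(2), since $\#S\leq r$. Proposition~\ref{P:Arith} gives (4) $\Rightarrow$ (5). Finally, assume (5). The structure group is abelian because $G'_2=0$. All the $G'_k$ vanish, so the homology is torsion-free by Theorem~\ref{T:First}, and its rank in degree $n$ is $r^n$ \cite{EG}.
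\end{proof}

\section{Higher parameter groups vs homology: examples}\label{S:Ex}

We begin with the family considered in \cite[Proposition 4.3]{LM}. Take positive integers $m_{i,j}$, $1\leq i,j\leq r$, with $m_{i,i}=1$, and put $L_i=\bigoplus_jm_{i,j}\ZZ e_j$. For a prime~$p$, let $\Gamma_p$ be the directed graph on $\{1,\ldots,r\}$ with an arrow $i\to j$ whenever $p$ divides~$m_{i,j}$. In these terms, Lebed and Mortier showed that the structure group is abelian exactly when no $\Gamma_p$ has a directed cycle of length $2$. Longer cycles are detected by higher homology:

\begin{pro}\label{P:Diag}
The homology of this quandle has $p$-torsion if and only if $\Gamma_p$ has a directed cycle. The first degree with $p$-torsion is the length of a shortest such cycle.
\end{pro}

\begin{proof}
Write $e_S=\bigwedge_{j\in S}e_j$. The group $\Lambda^kL_i$ is spanned by the elements $(\prod_{j\in S}m_{i,j})e_S$ with $\#S=k$, and $e_i\wedge\Lambda^{k-1}L_i$ by those among them with $i\in S$. Hence
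\[G'_k\cong\bigoplus_{\#S=k}\ZZ/d_S,\qquad d_S=\gcd_{i\in S}\prod_{j\in S}m_{i,j},\]
and the summand $\ZZ/d_S$ survives in $T_{k,i}$ for $i\in S$. Now $p$ divides $d_S$ if and only if every vertex of $S$ has an arrow to a vertex of $S$. Such a set contains a directed cycle, and the vertices of a directed cycle form such a set. Theorem~\ref{T:First} completes the proof.
\end{proof}

For instance, fix $2\leq k\leq r$ and $m\geq2$. Put $m_{1,2}=m_{2,3}=\cdots=m_{k,1}=m$, and let the other $m_{i,j}$ be $1$. There is no torsion below degree $k$, and
\[H_k(X)\cong\ZZ^{r^k}\oplus(\ZZ/m)^k.\]
The structure group is abelian as soon as $k\geq3$. The case $k=r$ shows that the degree $r$ in Theorem~\ref{T:Main}(3) cannot be lowered. The case $k=r=3$, $m=2$ is the $6$-element quandle announced in the introduction.

Next, take the quandles with structure group $\ZZ^3$, listed in \cite[Theorem 5.1]{LM}.

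\begin{pro}\label{P:Three}
Let $X$ be a finite quandle with structure group $\ZZ^3$, and put $d=\gcd(\#O_1,\#O_2,\#O_3)$. Then
\[H_3(X)\cong\ZZ^{27}\oplus(\ZZ/d)^3,\]
and the homology of $X$ is torsion-free in all degrees if and only if $d=1$.
\end{pro}

\begin{proof}
The vector $e_i$ belongs to a basis of $L_i$, so $e_i\wedge\Lambda^2L_i=\Lambda^3L_i=(\#O_i)\Lambda^3V$. Thus $G'_3=T_{3,i}\cong\ZZ/d$. Apply Corollary~\ref{C:Low} and Theorem~\ref{T:Main}.
\end{proof}

This agrees with the computer calculations of \cite{MP}, where the torsion groups $(\ZZ/3)^3$ and $(\ZZ/4)^3$ appear in $H_3$ for two such quandles, of orders $9$ and $12$.

Our last family, studied in \cite{MP} and \cite{LM}, consists of the quandles $U_{n_1,\ldots,n_r}$ with $r\geq2$. Here $O_i=\ZZ/n_i$, and $a\op b$ equals $a$ if $a$ and $b$ lie in the same orbit, and $a+1$ otherwise.

\begin{pro}\label{P:U}
A prime occurs in the torsion of $H_\bullet(U_{n_1,\ldots,n_r})$ if and only if it divides $d=\gcd(n_1,\ldots,n_r)$. It then occurs in all degrees $n\geq r$.
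\end{pro}

\begin{proof}
For $j\neq i$ we have $L_i+\ZZ e_j=V$. So $d_S=1$ for every proper subset $S$, whereas $d_{\{1,\ldots,r\}}=d$. Apply Theorem~\ref{T:Primes}.
\end{proof}

For $r\geq4$ and $d$ even, these are the quandles of \cite[Proposition 8.7]{LM} with non-abelian structure group and torsion-free $H_2$. We see that their torsion is only delayed. Mukherjee and Przytycki conjectured that, when some $n_i$ exceeds $2$, the quandle homology of $U_{n_1,\ldots,n_r}$ contains $\ZZ/d$ in all degrees $n\geq r$ \cite[Section 3]{MP}. Proposition~\ref{P:U} is the analogue for rack homology and prime divisors of $d$; it does not address higher prime powers.

\section{Almost all quandles have abelian structure group}\label{S:Generic}

Although the conditions of Theorem~\ref{T:Main} look restrictive, very few quandles violate them.

\begin{thm}\label{T:Generic}
Among the isomorphism classes of all quandles of order $n$, the proportion of those which do not satisfy the conditions of Theorem~\ref{T:Main} is at most
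\[2^{-(\frac14-o(1))(\log_2n)^2}\qquad\text{as }n\to\infty.\]
The constant $\frac14$ is optimal.
\end{thm}

We rely on the following result of Saki and Faghihi \cite[Theorem 1.1]{SF}: there is a $c>0$ such that, for large $n$, the proportion of isomorphism classes of quandles of order $n$ having an orbit of size at least $3$ is at most $2^{-cn}$. Counting quandles through those with smaller orbits goes back to Blackburn \cite{Bl}, and the Burnside estimate below is also used in \cite{SF}.

\begin{proof}
By the result just quoted, it is enough to consider quandles with orbits of size at most $2$. They are clearly abelian. Encode such a quandle by a loopless directed graph on its set of orbits, with an arrow $i\to j$ if the elements of $O_j$ act non-trivially on $O_i$. This gives a bijection on isomorphism classes, under which one-element orbits become sinks. If there are $a$ sinks and $b$ other vertices, then $n=a+2b$. We have $d_S\neq1$ exactly when $S$ contains no sink and is \emph{closed}, in the sense that no arrow leaves it. Call the graph \emph{bad} if it has such a non-empty subset~$S$.

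Let $u(b)$ be the number of isomorphism classes of loopless directed graphs on $b$ vertices. A permutation moving $k$ vertices moves at least $k(b-1)$ potential arrows, and there are at most $b^k$ such permutations. Burnside's lemma gives
\[u(b)\leq\frac{2^{b(b-1)}}{b!}\sum_{k=0}^b\big(b\,2^{-(b-1)/2}\big)^k=O\Big(\frac{2^{b(b-1)}}{b!}\Big).\]
The number $u'(b)$ of classes having a non-empty proper closed subset thus satisfies
\begin{align*}
u'(b)\leq\sum_{s=1}^{b-1}u(s)u(b-s)2^{s(b-s)}&=O\Big(\frac{2^{b(b-1)}}{b!}\sum_{s=1}^{b-1}\binom bs2^{-s(b-s)}\Big)\\
&=O\Big(\frac{2^{b(b-1)}}{b!}\,2^{-b/3}\Big).
\end{align*}

Put $\ell=\log_2n$, $h=\lfloor n/2\rfloor$, and $M=2^{n^2/4-h}/h!$. For $n=a+2b$, put
\[w(a):=\frac{2^{b(b-1)+ab}}{b!}=M\,2^{-a^2/4}\prod_{j=b+1}^h2j.\]
The product has $\lfloor a/2\rfloor$ factors, each at most $n$. So $w(a)\leq M\,2^{\ell^2/4-(a-\ell)^2/4}$.

A graph with $a$ sinks is determined by its restriction to the $b$ other vertices, together with the arrows to the sinks, for which there are at most $2^{ab}$ choices. Hence there are $O(w(a))$ classes with $a$ sinks, and $O(2^{\ell^2/4}M)$ classes in total. In the other direction, each non-sink may have any non-empty set of outgoing arrows, so the number of classes with $a$ sinks is at least
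\begin{equation}\label{E:Lower}
\frac{(2^{a+b-1}-1)^b}{a!\,b!}\geq\frac{w(a)}{2\,a!}\qquad\text{for large }n.
\end{equation}
Choose $a\equiv n\pmod2$ with $|a-\ell|\leq1$. The factors $2j$ above are then at least $n/2$, so $w(a)\geq2^{\ell^2/4-O(\ell)}M$, while $a!=2^{O(\ell\log\ell)}$. The total number of classes is therefore $2^{(1/4+o(1))\ell^2}M$.

In a bad graph, either there are no arrows to the sinks, or the restriction to the non-sinks has a non-empty proper closed subset. So there are at most $u(b)+2^{ab}u'(b)$ bad classes with $a$ sinks. For $a=0$ this is $O(M)$. For $a\geq1$ it is $O(2^{-b/3}w(a))$, and
\[\sum_{a\geq1}2^{-b/3}w(a)\leq M\,2^{-n/6+\ell^2/4}\sum_{a\geq1}2^{a/6-(a-\ell)^2/4}=o(M).\]
Thus there are $O(M)$ bad classes, which proves the bound. Finally, for even $n$, all graphs without sinks are bad, and by \eqref{E:Lower} they form at least $w(0)/2=M/2$ classes. So the constant $\frac14$ cannot be increased.
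\end{proof}

\end{document}
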